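\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[normalem]{ulem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Op}{\mathcal{D}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cro}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Env}{Env}
\newenvironment{enonce}[1]{\par\medskip\noindent\uline{#1}.\kern.6em\itshape}{\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent\uline{#1}.\kern.6em}
\newcommand{\dem}{\rem{Proof}}
\newcommand{\findem}{\hfill$\square$\par\medskip}
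\newcommand{\partie}[2]{\par\bigskip\noindent #1. \uline{#2}.\par\medskip}

\begin{document}

\begin{center}
\uline{ENERGY DECOMPOSITION BY LEVEL ALONG THE SAMPLE PATHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Our starting point is a theorem of Bouleau ([5], Theorem 5 and Corollary 6).
In it, $X$ is the Hunt process of a regular Dirichlet space $\DD$, $M^u$ is the
\emph{continuous} martingale part of $\tilde u(X)$, and the local energy measure
$\mu_u$ is the Revuz measure of $\frac12\cro{M^u}$.

\begin{enonce}{PROPOSITION 1}
Let $u\in\DD$. The image of $\mu_u$ under $\tilde u$ is absolutely continuous,
and $M^{G\circ u}=\int G'(\tilde u(X))\,dM^u$ for every Lipschitz function $G$
on $\RR$ with $G(0)=0$.
\end{enonce}

The first assertion says that $\tilde u(X)$ has an occupation density \emph{in
the mean}. Its version for vectors, the energy image density conjecture of
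Bouleau and Hirsch [6], has been proved by Eriksson-Bique and Murugan [10]. We go
further in two respects: we obtain the density path by path, and we treat
processes that are not functions of a symmetric Markov process.

A real process $Z$ with continuous martingale part $N$ will be said to
\emph{have local times} if, almost surely and for every $t$, the image of
$d\cro N$ on $[0,t]$ under $s\mapsto Z_s$ is absolutely continuous. This is the
occupation-time density property of [5] (see also [4]).

Part I shows that $\tilde u(X)$ has local times for every $u\in\DD$ and
quasi-every starting point (Theorem 2), without the additional hypotheses of [5]
and [19]. Part II contains two analytic constructions. In Part III one of them
extends both assertions of Proposition 1, and the energy image density property,
to $G(\tilde u(X)+S)$, where $u\in\DD^n$, $G$ is a Lipschitz map of $n$
variables, and $S$ is an arbitrary semimartingale which may depend on the past of
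$X$ (Theorem 8). In Part IV the other one gives local times for every Lipschitz
function of a semimartingale in $\RR^n$ (Theorem 13). When $u$ and $S$ are both
present we obtain the density only in the mean.

\partie{I}{LOCAL TIMES IN A DIRICHLET SPACE}

Let $(\En,\DD)$ be a regular symmetric Dirichlet form on $L^2(E,m)$, with
generator $\Gen$. Jumps and killing are allowed. Its Hunt process has transition
function $P_t$ and lifetime $\zeta$. Quasi-continuous versions $\tilde u$ are
taken Borel, finite, and zero at the cemetery. We use the following facts from
[12], Chapter 5.

The process $\tilde u(X)-\tilde u(X_0)$ is the sum of $M^u$, a purely
discontinuous martingale, and a continuous functional of zero energy. We have
\begin{equation}\label{en}
\EE_m\cro{M^u}_t\le 2t\,\En(u),\qquad \En(u)=\En(u,u),
\end{equation}
and the same bound holds for the whole martingale part. If $v$ is in the domain
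of $\Gen$, which is dense in $\DD$, the zero-energy part is
$\int\Gen v(X_s)\,ds$, so that $\tilde v(X)$ is a semimartingale. Finally, the
restriction of $\PP_m$ to $\{t<\zeta\}$ is invariant under the reversal $r_t$ of
the paths on $[0,t]$.

\begin{enonce}{THEOREM 2}
For every $u\in\DD$, the process $\tilde u(X)$ has local times under $\PP_x$ for
quasi-every $x$.
\end{enonce}

\dem
a) Put $Z=\tilde u(X)$ and $V=\tilde v(X)$, with $v$ in the domain of $\Gen$.
Stochastic integrals are taken under a probability $\PP_{g\cdot m}$ with $g>0$
bounded, which has the same null sets as $\PP_m$. Fix $t$ and
$\varphi\in C_c^\infty(\RR)$, and let
$f(z)=\int\varphi(a)\mathbf 1_{\{z>a\}}da$. For a dyadic subdivision $\pi$ of
$[0,t]$, set $I_\pi=\sum_kf(Z_{t_k})(V_{t_{k+1}}-V_{t_k})$. As $X$ has no fixed
jump times,
\[
\sum_k\bigl(f(Z_{t_{k+1}})-f(Z_{t_k})\bigr)(V_{t_{k+1}}-V_{t_k})
=-I_\pi-I_\pi\circ r_t\qquad\text{a.e. on }\{t<\zeta\}.
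\]
By the decomposition of $f\circ u-f(0)\in\DD$ and Proposition 1, the left side
tends in probability to
$\int_0^t\varphi(Z)\,d\cro{M^u,M^v}+\sum_{s\le t}\Delta f(Z)_s\Delta V_s$.

Let $I^a$ be a jointly measurable version of
$\int_0^t\mathbf 1_{\{Z_{s-}>a\}}dV_s$. Its $L^1$ norm is bounded in $a$, so
$a\mapsto I^a$ is a.s. locally integrable. By the stochastic Fubini theorem,
$I_\pi\to\int\varphi(a)I^a\,da$ a.e. along a subsequence. These almost-everywhere
statements are preserved by $r_t$. The function
\[
J^a=\sum_{s\le t}\bigl(\mathbf 1_{\{Z_s>a\}}-\mathbf 1_{\{Z_{s-}>a\}}\bigr)\Delta V_s
\]
is integrable in $a$, since $\sum|\Delta Z_s||\Delta V_s|<\infty$. Hence, a.e. on
$\{t<\zeta\}$,
\begin{equation}\label{fb}
\int_0^t\varphi(Z_s)\,d\cro{M^u,M^v}_s
=-\int\varphi(a)\,(I^a+I^a\circ r_t+J^a)\,da .
\end{equation}
Using a countable dense set of functions $\varphi$, we see that the image under
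$Z$ of the signed measure $d\cro{M^u,M^v}$ on $[0,t]$ is absolutely continuous.

b) Let $v\to u$ in $\DD$. By \eqref{en} and the Kunita--Watanabe inequality,
$d\cro{M^u,M^v}$ tends to $d\cro{M^u}$ in total variation on $[0,t]$, a.e. along
a subsequence. The images then converge in total variation too, so the limit is
absolutely continuous. Let $t$ run through the rationals. As $\cro{M^u}$ is
continuous, and constant after $\zeta$, the process $Z$ has local times under
$\PP_m$.

c) Let $D_t$ be the mass of the singular part of the image of $d\cro{M^u}$ on
$[0,t]$. This mass is a Borel and additive function of the measure, and the
increments of $D$ are dominated by those of $\cro{M^u}$. So $D$ is a positive
continuous additive functional. By b) its Revuz measure is zero. Therefore $D=0$
$\PP_x$-a.s. for quasi-every $x$ ([12], \S5.1).
\findem

Writing a bracket as the difference of a backward and a forward integral is a
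device of [16] and [11]. Walsh [19] obtained local times for $\tilde u(X)$ when
the zero-energy functional attached to $M^u$ has finite variation. Bouleau
obtained them when $m$ is a reference measure and his condition (29) holds. That
condition turns out to be always satisfied:

\begin{enonce}{COROLLARY 3}
Write $\mu_u=\int\mu_u^a\,da$, with $\mu^a_u$ carried by $\{\tilde u=a\}$. For
almost every $a$, the measure $\mu_u^a$ charges no set of zero capacity.
\end{enonce}

\dem
The pairs $(a,F)$ with $F$ compact of zero capacity and $\mu_u^a(F)>0$ form a
Borel set. If the assertion fails, measurable selection gives a Borel family of
compact sets $F_a$ of zero capacity with $\int\mu^a_u(F_a)\,da>0$. Then $\mu_u$
charges $B=\{x:x\in F_{\tilde u(x)}\}$. By Fubini's theorem, $\PP_m$-almost every
path meets $F_a$ only for a null set of levels $a$. Theorem 2 now gives
$\int\mathbf 1_B(X)\,d\cro{M^u}=0$, whence $\mu_u(B)=0$, a contradiction.
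\findem

\partie{II}{MONOTONE FIELDS WITH A GIVEN CURL}

A general semimartingale cannot be reversed. It\^o's formula does control the
integral of a Hessian against its bracket. To control the integral of a Jacobian
matrix $D\Phi$, we shall correct $\Phi$ by a gradient so as to obtain a monotone
map.

\medskip
A. Fix $\ell>0$; periodic means $\ell\mathbb Z^n$-periodic, and integrals over a
period cell are normalized. Matrices carry the operator norm. A \uline{field} is
a smooth periodic map $\Phi:\RR^n\to\RR^n$, and we put
\[
L(\Phi)=\sup|D\Phi|,\qquad \rot\Phi=\sup|\skw D\Phi|,\qquad \rho=\frac1{4n}.
\]
In this part all fields satisfy $\rot\Phi\le b$, where $0<b\le\rho/8$ is a
sufficiently small constant depending only on $n$.

A continuous periodic function $\psi$ is \uline{admissible} for $\Phi$ if
\[
W(s)=s+\Phi(s)+\nabla\psi(s)\qquad\text{satisfies}\qquad\sym DW\ge\rho I
\]
as distributions. Then $W_i$ increases with $s_i$, and $\partial_i\psi$ has mean
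zero in $s_i$, so that
\begin{equation}\label{gam}
|\nabla\psi|\le\gamma:=\sqrt n\,\bigl(\ell+\min(2\|\Phi\|_\infty,\ell L(\Phi))\bigr).
\end{equation}

Let $J$ be a matrix with $|\skw J|\le b$, and let the least eigenvalue $\mu$ of
$\sym J$ be at least $\rho$. Then $|J^{-1}|\le1/\mu$ and $\sym J^{-1}\ge0$. If
$e$ is a unit eigenvector for $\mu$ and $z=Je$, then $z\cdot J^{-1}z=\mu$ and
$|z|^2\le2\mu^2$. Thus
\begin{equation}\label{tr}
\frac1{2\mu}\le\tr J^{-1}\le\frac n\mu .
\end{equation}
If $\psi$ is admissible and of class $C^{1,1}$, then $W$ is a bi-Lipschitz
bijection of $\RR^n$. Its inverse $T$ is $\rho^{-1}$-Lipschitz and $T(p)-p$ is
periodic. Hence
\begin{equation}\label{inv}
\dv T=\tr(DW)^{-1}\circ T\in[0,4n^2]\ \text{ a.e.},\qquad\int\dv T\,dp=n .
\end{equation}

We write $\int_s^{s'}F$ for the line integral of $F$ along the segment $[s,s']$.
By Stokes' formula, the circulation of $W$ around a triangle is at most $b$ times
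the product of the lengths of any two sides.

\begin{enonce}{LEMMA 4}
Let $\psi,\psi'\in C^{1,1}$ be admissible for $\Phi,\Phi'$. Put
$d=\|\Phi-\Phi'\|_\infty$ and, with $T=T(p)$ and $T'=T'(p)$,
\[
\tau(p)=|T'-T|,\qquad
\Lambda(p)=\psi'(T')-\psi(T)+\int_T^{T'}\Bigl(\mathrm{id}+\frac{\Phi+\Phi'}2-p\Bigr).
\]
Then $\Lambda$ is Lipschitz and periodic, it changes sign when the two pairs are
exchanged, and
\begin{gather}
|\nabla\Lambda+T'-T|\le(d+2b\tau)/\rho\quad\text{a.e.},\label{L1}\\
\Bigl|\Lambda-(\psi'-\psi)(T)-\int_T^{T'}(W'-p)\Bigr|\le\frac{d\tau}2.\label{L2}
\end{gather}
\end{enonce}

\dem
Only \eqref{L1} is not immediate. Let $F$ be the integrand in $\Lambda$, and move
$p$ with unit velocity. The explicit dependence on $p$ contributes $-(T'-T)$ to
the gradient. The other terms of the derivative are
\[
(F+\nabla\psi')(T')\cdot\dot T'-(F+\nabla\psi)(T)\cdot\dot T
+2\int_0^1\bigl(\skw DF(T_\theta)\,\dot T_\theta\bigr)\cdot(T'-T)\,d\theta,
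\]
where $T_\theta=(1-\theta)T+\theta T'$. Since $W(T)=W'(T')=p$, the coefficients
of $\dot T'$ and $\dot T$ in the first two terms have length at most $d/2$. All
the velocities are at most $1/\rho$.
\findem

The first construction makes $\psi$ depend on $\Phi$ in a Lipschitz manner for
the \emph{uniform} norm.

\begin{enonce}{PROPOSITION 5}
a) For each $\Phi$ and $\eps\in\,]0,1]$ there is a smooth periodic $\psi$ with
$\psi(0)=0$, $\sym DW\ge\frac32\rho I$ and $|\dv T-n|\le\eps$.

b) If $\psi,\psi'$ are such functions for $\Phi,\Phi'$, and
$d=\|\Phi-\Phi'\|_\infty\le1$, then
$\|\psi-\psi'\|_\infty\le C(n,\ell)(d+\eps)$.
\end{enonce}

\dem
1) Let $\Sigma=\sym J\ge\rho I$ and $|\skw J|\le\rho/8$. Neumann series give
\[
J^{-1}=\Sigma^{-1}R_1=R_2\Sigma^{-1}=\Sigma^{-1/2}R_3\Sigma^{-1/2},
\qquad|R_i-I|\le\tfrac17 .
\]
For a matrix $H$ put $A=\Sigma^{-1}(\sym H)\Sigma^{-1/2}$ and
$B=\Sigma^{-1}(\skw H)\Sigma^{-1/2}$. Then
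$\tr(J^{-2}HJ^{-1}H)=\tr\bigl(R_1R_2(A+B)R_3(A-B)^{\top}\bigr)$. As
$(8/7)^3<3/2$, the term quadratic in $A$ is at least $\frac12\tr AA^{\top}$.
Young's inequality gives the second of the estimates
\begin{equation}\label{conv}
\sym J^{-2}\ge\tfrac12\Sigma^{-2},\qquad
\tr(J^{-2}HJ^{-1}H)\ge-C_n|\skw H|^2 ,
\end{equation}
and the first follows from $J^{-2}=\Sigma^{-1}R_1R_2\Sigma^{-1}$.

2) For $\alpha>0$ we solve
\begin{equation}\label{J}
\tr J^{-1}=n,\qquad J=I+D\Phi+D^2\psi-\alpha\psi I,\qquad\sym J>\rho I,
\end{equation}
which is a real, non-symmetric relative of Donaldson's $J$-equation [9]. We use
the continuity method along $\theta\Phi$, $0\le\theta\le1$, starting from
$\psi=0$. By \eqref{conv} the linearized operator
$\phi\mapsto\tr(J^{-2}D^2\phi)-\alpha\phi\tr J^{-2}$ is elliptic and invertible.
It remains to find a priori bounds.

By \eqref{tr}, a solution has $2\rho\le\mu\le1$. Looking at the extrema of $\psi$
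gives $|\alpha\psi|\le1+L(\Phi)$. Hence $D^2\psi$ is bounded below and
$\nabla\psi$ is bounded, uniformly in $\alpha$. Differentiating \eqref{J} twice
in a unit direction $e$ gives
\[
\tr(J^{-2}J_{ee})=2\tr(J^{-2}J_eJ^{-1}J_e)\ge-C,
\]
because $\skw J_e$ does not involve $\psi$. At a maximum of $\psi_{ee}$ we get
$\alpha\psi_{ee}\tr J^{-2}\le C$, and $\tr J^{-2}\ge\frac12$. So $D^2\psi$ is
bounded for fixed $\alpha$. The equation is then uniformly elliptic, and it is
convex in $D^2\psi$ by \eqref{conv}. The Evans--Krylov and Schauder estimates
([13], Chapters 17 and 6) bound all derivatives. Thus \eqref{J} has a smooth
solution.

Along a sequence $\alpha\to0$, the function $\alpha\psi$ tends uniformly to a
constant $c$. The map $(1-c)s+\Phi+\nabla\psi$ has derivative $J+o(1)$. So $c<1$,
and the divergence of the inverse map tends uniformly to $n$. The mean of this
divergence is $n/(1-c)$, whence $c=0$. Subtracting $\psi(0)$, we obtain a).

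3) Put $R=\nabla\Lambda+T'-T$. Then $\Delta\Lambda=\dv R-\dv(T'-T)$, and the last
term is bounded by $2\eps$. The Calder\'on--Zygmund inequality and \eqref{L1}
give, in $L^{2n}$,
\[
\|\nabla\Lambda\|\le C_n\|R\|+C\eps,\qquad
\rho\|R\|\le d+2b\|\tau\|,\qquad\|\tau\|\le\|\nabla\Lambda\|+\|R\| .
\]
For $b$ small, all three norms are at most $C(d+\eps)$. The Lipschitz function
$\tau$ is therefore bounded by $C$, and by Morrey's inequality $\Lambda$ has
oscillation at most $C(d+\eps)$. By monotonicity $\int_T^{T'}(W'-p)\le0$. So
\eqref{L2}, and the same inequality with the pairs exchanged, give
\[
(\psi'-\psi)(T)\ge\Lambda-Cd,\qquad(\psi'-\psi)(T')\le\Lambda+Cd .
\]
Since $T$ and $T'$ are onto, b) follows.
\findem

B. In the second construction the field is translated by a reversible chain. Let
$Q$ be a symmetric Markov kernel on a finite measure space $(U,m)$, let
$w:U\to\RR^n$ be measurable, and let $\Phi_x=\Phi(w(x)+\cdot)$. Put
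\[
I_x(s,z)=\tfrac12|z|^2+\int_0^1(1-\theta)\,z\cdot D\Phi_x(s+\theta z)z\,d\theta
\]
and, for a family $(\psi_x)_{x\in U}$ of periodic functions,
\[
(\Op\psi)_x(s)=\sup_{|q|\le\gamma}\int Q(x,dx')\,
\inf_z\bigl[\psi_{x'}(s+z)+I_{x'}(s,z)-q\cdot z\bigr].
\]

\begin{enonce}{PROPOSITION 6}
For every $h>0$ there is a bounded measurable family of continuous periodic
functions $\psi_x\le0$ such that $(1+h)\psi\le\Op\psi$ and
\begin{equation}\label{cost}
\int\|\psi_x\|_\infty\,dm\le\frac{C_nL(\Phi)^2}h
\iint|w(x')-w(x)|^2\,Q(x,dx')\,m(dx)+2\sqrt n\,\ell\gamma\,m(U).
\end{equation}
\end{enonce}

\dem
1) \emph{Construction.} The functions admissible for $\Phi_x$ form a convex set,
stable under maxima, uniform limits and addition of constants. It contains a
translate $\psi^0_x$ of the function of Proposition 5 a). By \eqref{gam}, each
continuous periodic $\phi$ has a greatest admissible minorant $\Env_x\phi$.

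Consider the complete space of bounded measurable admissible families, with the
uniform distance. For such families, the infimum in $\Op$ may be restricted to a
fixed ball. The operators $\Op$ and $\Env_x$ are increasing and commute with the
addition of constants. They preserve measurability, since the extrema in $\Op$
can be taken over countable sets and the $\Env_x$ are translates of one
continuous operator. So $\psi\mapsto\Env(\Op\psi/(1+h))$ is a strict contraction.
Let $\psi$ be its fixed point. The choice $z=0$ shows that
$(1+h)\sup\psi\le\sup\psi$, so $\psi\le0$.

2) \emph{Regularity.} Let $[\phi]$ be the least constant such that
$\phi(s+y)+\phi(s-y)-2\phi(s)\le[\phi]\,|y|^2$ for all $s,y$. With $C$ depending
on $\Phi$ and $\ell$, we have
\[
[(\Op\psi)_x]\le\sup_{x'}[\psi_{x'}]+C,\qquad[\Env_x\phi]\le[\phi]+C .
\]
For the first inequality, use at $s$ the mean of the vectors $q$ used at
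$s\pm y$. For the second, only small $y$ matter. The mean $\bar\psi$ of the
translates of $\Env_x\phi$ by $\pm y$ satisfies the admissibility inequality up
to an error $C|y|^2$. Add a constant to $\psi^0_x$ so that
$\bar\psi-C\le\psi_x^0\le\bar\psi$. If $\theta$ is a suitable multiple of
$|y|^2$, then $(1-\theta)\bar\psi+\theta\psi^0_x-\frac12[\phi]|y|^2$ is an
admissible minorant of $\phi$. It lies below $\Env_x\phi$, which gives the
inequality.

Iterating from $\psi^0$, we find that $[\psi_x]$ is bounded. Being also
semiconvex, $\psi_x$ is $C^{1,1}$. Let $W_x,T_x$ be the associated maps. Call $s$
a \emph{contact point} if $(1+h)\psi_x(s)=(\Op\psi)_x(s)$. At any other point
where $\psi_x$ is twice differentiable, the least eigenvalue of $\sym DW_x$ is
$\rho$. Otherwise, add $\beta(r^2/2-|\cdot-s|^2)$ to the second-order Taylor
polynomial, and take the maximum with $\psi_x$ on the ball $B(s,r)$. For $\beta$
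and then $r$ small, this would give a larger admissible minorant. By \eqref{tr}
and \eqref{inv},
\begin{equation}\label{nc}
\dv T_x(p)\ge2n\quad\text{for a.e. $p$ such that $T_x(p)$ is not a contact point.}
\end{equation}

3) \emph{Two inequalities.} Fix $x$ and $p$. We use the notation of Lemma 4,
primes referring to $x'$, and write $Q[\,\cdot\,]$ for the mean under
$Q(x,dx')$. Set
\[
\bar\tau^2=Q[\tau^2],\qquad\bar d^{\,2}=Q[d^2],\qquad
e=b\bar\tau^2+3\bar d\bar\tau+\bar d^{\,2}/\rho .
\]
For all $s$ and $z$,
\begin{equation}\label{id}
\psi_{x'}(s+z)+I_{x'}(s,z)=\psi_{x'}(s)+\int_s^{s+z}(W'-p)
+\bigl(p-s-\Phi_{x'}(s)\bigr)\cdot z .
\end{equation}

First take $s=T$ and $q=\nabla\psi_x(T)=p-T-\Phi_x(T)$, and let $r=|T+z-T'|$.
Apply Stokes' formula to the triangle $T,T',T+z$, the bound
$\int_{T'}^{T+z}(W'-p)\ge\rho r^2/2$, and \eqref{L2}. The bracket in the
definition of $\Op$ is then at least
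\[
\psi_x(T)+\Lambda-\tfrac32d\tau+\tfrac12\rho r^2-(b\tau+d)r .
\]
Minimizing over $r$ and averaging, we get
\begin{equation}\label{low}
h\psi_x(T)\ge Q[\Lambda]-e\qquad\text{if $T$ is a contact point.}
\end{equation}

Next take $s=Q[T']$ and $z=T'-s$. Then $Q[z]=0$, $|s-T|\le\bar\tau$ and
$Q[|z|^2]\le\bar\tau^2$. So $q\cdot z$ has mean zero, and the last term of
\eqref{id} has mean at most $\bar d\bar\tau$. By Stokes' formula,
\[
\int_s^{T'}(W'-p)\le\int_T^{T'}(W'-p)-\int_T^s(W'-p)+b\tau\bar\tau ,
\]
and, because $\int_T^s(W-p)\ge0$,
\[
\int_T^s(W'-p)\ge(\psi_{x'}-\psi_x)(s)-(\psi_{x'}-\psi_x)(T)-d\bar\tau .
\]
With \eqref{L2} this gives $(\Op\psi)_x(s)\le\psi_x(s)+Q[\Lambda]+e$. Hence
\begin{equation}\label{up}
\kappa:=h\|\psi_x\|_\infty+Q[\Lambda]+e\ge0\qquad\text{for all $x$ and $p$.}
\end{equation}

4) \emph{Use of the symmetry.} The oscillation of $\psi_x$ is at most
$o=\sqrt n\,\ell\gamma$. So \eqref{low} gives $\kappa\le2e+ho$ when $T$ is a
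contact point. Together with \eqref{nc} and \eqref{up}, this shows that
\[
\kappa\,(2n-\dv T_x)\le2n(2e+ho)\qquad\text{a.e.}
\]
Integrate against $m(dx)\,dp$. By \eqref{inv},
\[
nh\int\|\psi_x\|_\infty dm+\iint Q[\Lambda](2n-\dv T)\le C_n\iint e+2nho\,m(U).
\]
Since $\Lambda$ is antisymmetric in $(x,x')$, the second term on the left equals
\[
\tfrac12\iint Q[\Lambda\dv(T'-T)]=-\tfrac12\iint Q[\nabla\Lambda\cdot(T'-T)]
\ge\tfrac12\iint\Bigl(\bar\tau^2-\frac{\bar d\bar\tau+2b\bar\tau^2}\rho\Bigr),
\]
by \eqref{L1}. For $b$ small, Young's inequality absorbs all the terms containing
$\bar\tau$ and leaves $C_n\int\bar d^{\,2}dm$. As $d\le L(\Phi)|w(x')-w(x)|$, we
obtain \eqref{cost}.
\findem

\partie{III}{LIPSCHITZ CALCULUS IN THE PRESENCE OF A SEMIMARTINGALE}

Let $(\Omega,\mathcal F_t,\PP)$ satisfy the usual conditions. Suppose that it
carries a c\`adl\`ag realization of the process $X$ of Part I which is Markov
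relative to $(\mathcal F_t)$ and has initial law absolutely continuous with
respect to $m$. Let $u\in\DD^n$, let $S$ be any semimartingale in $\RR^n$, with
continuous martingale part $S^c$, and put
\[
Y=\tilde u(X)+S,\qquad M=M^u+S^c,\qquad
\xi=\tr\cro M,\qquad d\cro M_t=c_t\,d\xi_t ,
\]
where $\cro M$ is the matrix of brackets. Adding zero coordinates, one sees that
the pairs $(\tilde u(X),S)$ are of this form.

\begin{enonce}{DEFINITION 7}
For a c\`adl\`ag process $Z$ and a deterministic subdivision $\pi=(t_k)$ of a
bounded interval, let $o_k(Z)$ be the oscillation of $Z$ on $[t_k,t_{k+1}]$. Set
\[
\Ng(Z)=\lim_{\eta\downarrow0}\ \limsup_{|\pi|\to0}\
\EE\Bigl[1\wedge\Bigl(\sum_k(\eta\wedge o_k(Z))^2\Bigr)^{1/2}\Bigr].
\]
We call $Z$ \uline{negligible} if $\Ng(Z)=0$ on every bounded interval.
\end{enonce}

The functional $\Ng$ is subadditive. Since
$|z|^2=(\eta\wedge|z|)^2+(|z|^2-\eta^2)^+$, a negligible process has quadratic
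variation $\sum|\Delta Z|^2$ in probability. So a process can be written in at
most one way as a continuous local martingale null at zero plus a negligible
process. The former is its \emph{continuous martingale part}.

\begin{enonce}{THEOREM 8}
Let $G:\RR^n\to\RR^{n'}$ be locally Lipschitz. There is a locally bounded Borel
matrix function $\nabla G$ with the following properties.

a) For $d\PP\,d\xi$-almost every $(\omega,t)$,
\[
G(Y_t+z)=G(Y_t)+\nabla G(Y_t)z+o(|z|)\quad\text{as $z\to0$ in the range of $c_t$.}
\]

b) The process $G(Y)-\int\nabla G(Y_{s-})\,dM_s$ is negligible.

c) The image under $G(Y)$ of the measure
$\det\bigl(\nabla G(Y_t)\,c_t\,\nabla G(Y_t)^{\top}\bigr)\,d\PP\,d\xi_t$ is
absolutely continuous with respect to Lebesgue measure on $\RR^{n'}$.
\end{enonce}

For $S=0$ and $n=n'=1$ this is Proposition 1. For $S=0$ and $G$ the identity, c)
is the energy image density property, proved in [10] for strongly local forms.
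For $u=0$ and $n=1$, the decomposition b) is due to Lowther [15]. For an It\^o
process $Y$ and $G$ the identity, c) is a qualitative form of Krylov's estimate
[14]. The statement for a sum is not a formal consequence of the statements for
its terms, since $S$ can steer $Y$ in response to $X$. This is the reason for
Proposition 6.

\medskip
A. Alberti and Marchese [1] attach to each finite positive measure $\lambda$ on
$\RR^n$ a Borel field of subspaces $V_\lambda(y)$, its decomposability bundle. We
use the following properties.

\begin{itemize}
\item[(V1)] Each Lipschitz function is differentiable along $V_\lambda(y)$ at
$\lambda$-a.e. $y$. There is a Lipschitz function which, at $\lambda$-a.e. $y$,
has no derivative in any direction outside $V_\lambda(y)$ ([1], Theorem 1.1).
\item[(V2)] If $\lambda'\ll\lambda$, then $V_{\lambda'}=V_\lambda$
$\lambda'$-a.e. ([1], \S2).
\item[(V3)] If the divergence of a compactly supported vector measure
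$F\cdot\lambda$ is a measure, then $F\in V_\lambda$ $\lambda$-a.e. ([1], \S5).
\item[(V4)] A Lipschitz function is the uniform limit of smooth equi-Lipschitz
functions whose differentials along $V_\lambda$ converge $\lambda$-a.e. to its
own ([1], \S8).
\item[(V5)] The restriction of $\lambda$ to $\{V_\lambda=\RR^n\}$ is absolutely
continuous (De Philippis and Rindler [8], Theorem 1.14, combined with (V1)).
\end{itemize}
These results were applied to chain rules in [7], and to energy images in [10].

Let $\Pi_\lambda$ be the orthogonal projector onto $V_\lambda^\perp$. For a
finite measure $\sigma$ with positive semidefinite matrix values, define its
\uline{defect} by $\df\sigma=\int\Pi_\lambda:d\sigma$, where
$\tr\sigma\ll\lambda$ and $A:B=\tr AB^{\top}$. By (V2) it does not depend on
$\lambda$. It is countably additive and increasing in $\sigma$, invariant under
translations, and at most the mass of $\tr\sigma$. It is therefore also defined
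on the torus $\RR^n/\ell\mathbb Z^n$. Cutting $\sigma$ into period cells shows
that \emph{projection onto the torus preserves the defect, whatever the value of
$\ell$}.

\begin{enonce}{LEMMA 9}
If $\sigma$ lives on the torus and
$|\int D\Phi:d\sigma|\le C\rot\Phi+\eps L(\Phi)$ for all fields $\Phi$, then
$\df\sigma\le\eps$.
\end{enonce}

\dem
The Hahn--Banach theorem gives an antisymmetric matrix measure $\beta$, and a
matrix measure $r$ of dual norm at most $\eps$, such that the rows of
$\sigma+\beta+r$ are divergence free. Let $\lambda$ dominate the three measures.
By (V3), applied after multiplication by cutoff functions,
$\Pi_\lambda:(\sigma+\beta+r)=0$. But $\Pi_\lambda:\beta=0$ and
$|\Pi_\lambda|\le1$.
\findem

Antisymmetric corrections of this kind are familiar from the homogenization of
uniformly elliptic equations in non-divergence form [3].

\medskip
B. From now on $\lambda$ is a finite measure equivalent to the image of
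$d\PP\,d\xi$ under $Y$, and $\Pi=\Pi_\lambda$. We take for $\nabla G$ the
differential of $G$ along $V_\lambda$, extended by zero on $V_\lambda^\perp$ and
set equal to zero on the exceptional Borel null set.

By (V2), the assertions of Theorem 8 are local. We work on a bounded interval,
say $[0,1]$. We condition on a set of values of $X_0$, and stop $S$ strictly
before a suitable stopping time ([18], Chapter IV). We may then assume that the
law of each $X_t$ on $E$ is at most $Cm$, that $S-S_0$ is in the space $H^2$ of
semimartingales, and that $\lambda$ is the image of $d\PP\,d\xi$ itself.

Given $\eps\in\,]0,1]$, choose $v$ with components in the domain of $\Gen$ such
that $w=\tilde u-\tilde v$ has total energy $\En(w)\le\eps^2$. Then
$S'=S+\tilde v(X)$ is a semimartingale, and
\begin{equation}\label{split}
Y=w(X)+S',\qquad M=M^w+S'^c .
\end{equation}
The constants $C$ below do not depend on $\eps$.

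\begin{enonce}{LEMMA 10}
$\Pi(Y_t)\,c_t=0$ for $d\PP\,d\xi$-almost every $(\omega,t)$.
\end{enonce}

\dem
Let $U\subset E$ be open and relatively compact, with exit time $\zeta_U$. It is
enough to show that
\[
\sigma=\EE\int_0^{1\wedge\zeta_U}\delta_{Y_t}\,d\cro M_t
\]
has zero defect. Indeed $\zeta_U\uparrow\zeta$ as $U\uparrow E$. After $\zeta$ we
have $Y=S$ and $dM=dS^c$, and this is covered by the case where $u=0$ and $X$ is
a constant process on a one-point space.

1) Let $1/h$ be an integer. The kernel
$Q(x,\cdot)=\mathbf 1_UP_h(x,\cdot)+(1-P_h(x,U))\delta_x$ is Markov and symmetric
on $(U,m)$, and
\begin{equation}\label{Q}
\iint|w(x')-w(x)|^2Q(x,dx')\,m(dx)\le2h\,\En(w).
\end{equation}
Put $x_k=X_{kh}$, $s_k=S'_{kh}$ and $z_k=s_{k+1}-s_k$. Let $k_*$ be the minimum
of $1/h$ and the first $k$ with $x_k\notin U$. For $k<k_*$, let $x_k'=x_{k+1}$ if
this point is in $U$, and $x'_k=x_k$ otherwise. The law of $x'_k$ given
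$\mathcal F_{kh}$ is then $Q(x_k,\cdot)$. On the torus of side $\ell\le1$ define
\[
\sigma_h=\EE\sum_{k<k_*}\int_0^1(1-\theta)\,
\delta_{w(x_k')+s_k+\theta z_k}\ z_k\otimes z_k\,d\theta .
\]
For small $h$ we have $\EE\sum|z_k|^2\le C$, because the drift of $\tilde v(X)$
contributes only $O(h)$.

2) Let $\rot\Phi\le b$ and $L(\Phi)\le1/\eps$, and take $\psi$ from Proposition
6. On $\{k<k_*\}$,
\[
\EE\bigl[\psi_{x_k'}(s_{k+1})+I_{x_k'}(s_k,z_k)\mid\mathcal F_{kh}\bigr]
\ge(1+h)\psi_{x_k}(s_k)-\gamma\,\bigl|\EE[z_k\mid\mathcal F_{kh}]\bigr| .
\]
Sum over $k$ and use $\psi\le0$. If $K_\eps$ is the expected variation of the
finite-variation part of $S'$, we obtain
\[
-\int D\Phi:d\sigma_h\le\tfrac12\EE\sum|z_k|^2
+C\int\|\psi_x\|_\infty dm+\gamma K_\eps .
\]
We have no control over $K_\eps$, but $\gamma\le2\sqrt n\,\ell/\eps$ and $\ell$
is at our disposal. Fix $\ell$ so small that this bound makes
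$\gamma(1+K_\eps)\le1$. By \eqref{cost} and \eqref{Q}, the right side is then at
most $C$. By homogeneity,
\[
\Bigl|\int D\Phi:d\sigma_h\Bigr|\le C\rot\Phi+C\eps L(\Phi)
\qquad\text{for all fields }\Phi .
\]
By Lemma 9, a weak limit $\sigma_0$ of the $\sigma_h$, along a sequence $h\to0$,
has defect at most $C\eps$.

3) Fix $e\in\RR^n$. Along a subsequence, $\sum_k(e\cdot z_k)^2\delta_{kh}$
converges weakly to $d[e\cdot S']$, a.s. Suppose that
$kh\to t<1\wedge\zeta_U$ and that $(w(X),S')$ is continuous at $t$. Then
eventually $k+1<k_*$, and $w(x_k')+s_k+\theta z_k\to Y_t$. Testing against
positive continuous functions and using Fatou's lemma, we find that $2\sigma_0$
dominates the projection of
$\EE\int_0^{1\wedge\zeta_U}\delta_{Y_t}\,d\cro{S'^c}_t$. This measure thus has
defect at most $C\eps$. Finally $d\cro M\le2\,d\cro{S'^c}+2\,d\cro{M^w}$, so
\eqref{en} gives $\df\sigma\le C\eps+C\eps^2$. Let $\eps\to0$.
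\findem

\begin{enonce}{LEMMA 11}
$Y-M$ is negligible.
\end{enonce}

\dem
Processes of finite variation are negligible. By Doob's inequality,
$\Ng(N)\le4\|N_1\|_2$ for a martingale null at zero. Purely discontinuous
square-integrable martingales, being limits of martingales of finite variation,
are thus negligible. Hence $\Ng(S'-S'^c)=0$ and $\Ng(M^w)\le C\eps$.

For $w(X)$ we use the discrete form [17] of the Lyons--Zheng decomposition. For
the stationary chain $(y_k)$ with kernel $Q$,
\[
w(y_{k+1})-w(y_{k-1})=\bigl(w(y_{k+1})-Qw(y_k)\bigr)-\bigl(w(y_{k-1})-Qw(y_k)\bigr)
\]
is the difference of a forward and a backward martingale increment. Sum over odd
$k$. Doob's inequality and \eqref{Q} bound the integral of
$\max_{i\le j}|w(y_{2i})-w(y_0)|^2$ by $Cjh\,\En(w)$. Now $Q\ge\mathbf 1_UP_h$.
Letting $h\to0$ with $2jh=t$, and then $U\uparrow E$, we get
\[
\EE_m\Bigl[\sup_{s\le t}|w(X_s)-w(X_0)|^2;\ t<\zeta\Bigr]\le Ct\,\En(w).
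\]
The interval containing $\zeta$ contributes at most $\eta^2$ to the sum in
Definition 7. Thus $\Ng(w(X))\le C\eps$, and \eqref{split} gives
$\Ng(Y-M)\le C\eps$.
\findem

\rem{Proof of Theorem 8}
By localization and scaling we may suppose that $G$ is $1$-Lipschitz. Assertion
a) follows from Lemma 10 and (V1).

b) Let $A=G(Y)-\int\nabla G(Y_-)\,dM$. By the theorems of Lusin and Egorov, there
are $r>0$ and a compact set $K$ with $\lambda(K^c)\le\eps^2$, on which $\Pi$ and
$\nabla G$ are continuous, such that
\begin{equation}\label{eg}
|G(y+z)-G(y)-\nabla G(y)z|\le\eps|z|+|\Pi(y)z|,\qquad y\in K,\ |z|\le r .
\end{equation}
As in [15], we expand $G$ at a well-chosen point of each interval. Let
$\theta_k=t_{k+1}\wedge\inf\{t\ge t_k:Y_t\in K\}$. Let $R^\pi=\int H\,dM$, where
$H_t$ is the pair of matrices
\[
\bigl(I,\ \nabla G(Y_{t-})\bigr)\ \text{ on }\,]t_k,\theta_k],\qquad
\bigl(\Pi(Y_{\theta_k}),\ \nabla G(Y_{t-})-\nabla G(Y_{\theta_k})\bigr)
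\ \text{ on }\,]\theta_k,t_{k+1}].
\]
At $d\xi$-almost every time $t$ with $Y_t\in K$, the point $Y_{\theta_k}$ tends
to $Y_t$ within $K$ as $|\pi|\to0$. By Lemma 10 and dominated convergence,
$\limsup\EE|R_1^\pi|^2\le C\lambda(K^c)\le C\eps^2$.

Use the Lipschitz bound before $\theta_k$, and \eqref{eg} with $y=Y_{\theta_k}$
afterwards. When $o_k(Y)\le r$ this gives
\[
o_k(A)\le C\bigl(o_k(Y-M)+\eps\,o_k(M)+o_k(R^\pi)\bigr).
\]
On each path, the number of intervals with $o_k(Y)>r$ is bounded independently of
$\pi$. Their contribution disappears as $\eta\to0$. Lemma 11 and Doob's
inequality give $\Ng(A)\le C\eps$, which proves b).

c) Let $\nu$ be the image of $\lambda$ under $G$, and let $f$ be the
non-differentiable function attached to $\nu$ by (V1). For $\lambda$-a.e. $y$,
both $G$ and $f\circ G$ are differentiable along $V_\lambda(y)$. Since $f$ is
Lipschitz, it then has a derivative at $G(y)$ in every direction of
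$\nabla G(y)V_\lambda(y)$. So this space is contained in $V_\nu(G(y))$. Hence
$V_\nu(G(Y_t))=\RR^{n'}$ almost everywhere on the set where the determinant is
positive, and (V5) applies.
\findem

\begin{enonce}{COROLLARY 12}
Let $u\in\DD^n$, and let $G:\RR^n\to\RR$ be Lipschitz with $G(0)=0$. Then
$G\circ u\in\DD$ and
\[
M^{G\circ u}=\int\nabla G(\tilde u(X_s))\,dM^u_s
\qquad\text{under $\PP_x$ for quasi-every $x$,}
\]
where $\nabla G$ is given by Theorem 8 for $S=0$ and an initial law equivalent
to $m$.
\end{enonce}

\dem
That $G\circ u\in\DD$ is classical. By Theorem 8 b), and by Lemma 11 applied to
$G\circ u$, the two sides agree $\PP_m$-a.e. Their difference is a martingale
additive functional of zero energy, so it vanishes for quasi-every $x$.
\findem

For the classical Sobolev space, this is the chain rule of Ambrosio and Dal Maso
[2].

\partie{IV}{LOCAL TIMES WITHOUT SYMMETRY}

We now take $u=0$, so that $Y=S$ and $M=S^c$, on an arbitrary filtered space.

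\begin{enonce}{THEOREM 13}
Let $S$ be a semimartingale in $\RR^n$, and let $G:\RR^n\to\RR$ be locally
Lipschitz. Then $G(S)$ has local times.
\end{enonce}

Proposition 14 of [5] gives this for $n=1$, $S$ continuous, and $G$ in a space
attached to $S$. Theorem 13 applies for instance to $G(u_1,\dots,u_n)$ along any
right process, under every $\PP_x$, when the $u_i$ are finite excessive
functions.

Theorem 8 c) shows that no fixed null set is charged. We must now exclude null
sets that depend on the path, and for this we let the test fields be random.

By stopping, we may assume that $S$ and $\cro M$ are bounded and that $S\in H^2$
on $[0,1]$. Fix $\ell>4\sup|S|$. A \uline{simple field} is a process equal to
$\Phi_k$ on $]t_k,t_{k+1}]$, for some deterministic subdivision, where $\Phi_k$
is $\mathcal F_{t_k}$-measurable and takes finitely many values, each of them a
field. Put
\[
\|\Phi\|_{\rm v}=\sup_\omega\Bigl(\|\Phi_0\|_\infty
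+\sum_{k\ge1}\|\Phi_k-\Phi_{k-1}\|_\infty\Bigr),\qquad
\rot\Phi=\sup_{\omega,k}\rot\Phi_k .
\]
Simple functions, with real values, are defined in the same way.

\begin{enonce}{LEMMA 14}
Let $F^j$ be simple functions with uniformly bounded gradients and
$\|F^j\|_{\rm v}\to0$. Then $\int_0^1\nabla F^j_t(S_{t-})\,dM_t\to0$ weakly in
$L^2(\PP)$.
\end{enonce}

\dem
1) For a bounded measurable matrix function $H_t(\omega,s)$, put
\[
\sigma(H)=\frac12\EE\int_0^1H_t(S_{t-}):d\cro M_t
+\EE\sum_{t\le1}\int_0^1(1-\theta)\,
\Delta S_t\cdot H_t(S_{t-}+\theta\Delta S_t)\Delta S_t\,d\theta .
\]
We claim that, for all simple fields,
\begin{equation}\label{tree}
|\sigma(D\Phi)|\le C(\rot\Phi+\|\Phi\|_{\rm v}).
\end{equation}
Suppose that $\rot\Phi\le b$ and $\|\Phi\|_{\rm v}\le1$. To each value of
$\Phi_k$ attach a function $\psi_k$ by Proposition 5, with $1/\eps$ equal to the
number of intervals. Then $\sum_k\|\psi_k-\psi_{k-1}\|_\infty\le C$. By
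\eqref{gam}, $\psi_k$ and $\nabla\psi_k$ are bounded by $C$. It\^o's formula and
summation by parts give
\[
\sigma(D^2\psi)=\EE\sum_k\bigl(\psi_k(S_{t_{k+1}})-\psi_k(S_{t_k})\bigr)
-\EE\int_0^1\nabla\psi_t(S_{t-})\,dS_t\le C .
\]
Since $\sigma(I+D\Phi+D^2\psi)\ge0$, we get $-\sigma(D\Phi)\le C$. Homogeneity
gives \eqref{tree}.

2) By \eqref{tree} and the Hahn--Banach theorem, there is a bounded finitely
additive measure $\beta$ in the variables $(\omega,t,s)$, with antisymmetric
matrix values, such that
\begin{equation}\label{hb}
|(\sigma+\beta)(D\Phi)|\le C\|\Phi\|_{\rm v}.
\end{equation}
Let $\mathcal H$ be the Hilbert space obtained by completing the simple fields
for the seminorm $\bigl(\sigma(|A|^2I)+|\beta|(|A|^2)\bigr)^{1/2}$. The form
$B(A,A')=(\sigma+\beta)(A\otimes A')$ and the map
$\mathcal I(A)=\int_0^1A_t(S_{t-})\,dM_t$ extend continuously to $\mathcal H$.
Since $\beta$ is antisymmetric, $\|\mathcal I(A)\|_2^2\le2B(A,A)$.

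Apply \eqref{hb} to $\Phi=F^j\nabla F^i$, whose derivative is
$\nabla F^i\otimes\nabla F^j+F^jD^2F^i$. For fixed $i$ we find that
$B(\nabla F^i,\nabla F^j)\to0$. If $A$ is a weak limit point of $(\nabla F^j)$ in
$\mathcal H$, then $B(\nabla F^i,A)=0$ for all $i$. Hence $B(A,A)=0$, and so
$\mathcal I(A)=0$.
\findem

\rem{Proof of Theorem 13}
Let $Z=G(S)$. By Theorem 8 its continuous martingale part is
$N=\int\nabla G(S_-)\,dM$. Let $\nu_t$ be the image under $Z$ of $d\cro N$ on
$[0,t]$, and let $D$ be the mass of the singular part of $\nu_1$. Fix an integer
$j\ge1$.

Take finitely many $\chi_i\ge0$ in $C_c^\infty(\RR)$ whose sum is at most $1$,
and equal to $1$ on a fixed neighbourhood of the closure of the range of $Z$. As
the diameters of their supports tend to zero,
\[
\liminf\sum_i\Bigl(\nu_1(\chi_i)-j\int\chi_i\,da\Bigr)^+
\ge(\nu_1-j\,da)^+(\RR)\ge D .
\]
Given a subdivision, set, for $t\in\,]t_k,t_{k+1}]$,
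\[
\varphi_t=\sum_i\chi_i\,\mathbf 1_{\{\nu_{t_k}(\chi_i)>j\int\chi_i\,da\}},
\qquad f_t(z)=\int_0^z\varphi_t(a)\,da .
\]
Thus $\varphi_t$ marks the levels where the occupation density has already
exceeded $j$. It increases with $t$, takes values in $[0,1]$, and satisfies
$\int\varphi_1\,da\le\cro N_1/j\le C/j$.

The index $i$ contributes to $\int_0^1\varphi_t(Z_t)\,d\cro N_t$ at least
$(\nu_1(\chi_i)-j\int\chi_i\,da)^+$ minus the largest increment of $\cro N$ over
an interval of the subdivision. By Fatou's lemma and the continuity of $\cro N$,
we can therefore choose the $\chi_i$, and then the subdivision, so that
\begin{equation}\label{sing}
\EE\int_0^1\varphi_t(Z_t)\,d\cro N_t\ge\EE D-1/j .
\end{equation}

By (V4) and a cutoff, there are smooth periodic equi-Lipschitz functions $G_l$
which converge to $G$ near the range of $S$, and whose differentials along
$V_\lambda$ converge $\lambda$-a.e. to that of $G$. The simple functions
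$F_t=f_t\circ G_l$ satisfy $|\nabla F|\le C$ and $\|F\|_{\rm v}\le C/j$. By Lemma
10 and dominated convergence, $\EE[N_1\,\mathcal I(\nabla F)]$ tends to the left
side of \eqref{sing} as $l\to\infty$. For $l$ large we thus obtain a simple
function $F^j$ with
\[
\EE\bigl[N_1\,\mathcal I(\nabla F^j)\bigr]\ge\EE D-2/j .
\]
By Lemma 14 the left side tends to zero as $j\to\infty$. Hence $D=0$ almost
surely.
\findem

\rem{Remark 15}
Theorem 8 c) has no pathwise version for $n'\ge2$, since the path of a planar
Brownian motion is Lebesgue null. For $n'=1$ the pathwise version holds when
$S=0$, by Theorem 2, and when $u=0$, by Theorem 13. We have not proved it for
$G(\tilde u(X)+S)$ in general. The method of Part IV would require the family of
Proposition 6 to depend on $\Phi$ in a Lipschitz manner, uniformly in $x$.

\bigskip
\begin{center}\uline{B I B L I O G R A P H Y}\end{center}

\begin{list}{}{\setlength{\leftmargin}{3em}\setlength{\labelwidth}{2.4em}}
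\item[{[1]}] ALBERTI G., MARCHESE A. -- On the differentiability of Lipschitz
functions with respect to measures in the Euclidean space. {\it Geom. Funct.
Anal.} 26, 1--66 (2016).
\item[{[2]}] AMBROSIO L., DAL MASO G. -- A general chain rule for distributional
derivatives. {\it Proc. Amer. Math. Soc.} 108, 691--702 (1990).
\item[{[3]}] AVELLANEDA M., LIN F.-H. -- Compactness methods in the theory of
homogenization II. {\it Comm. Pure Appl. Math.} 42, 139--172 (1989).
\item[{[4]}] BERTOIN J. -- Temps locaux et int\'egration stochastique pour les
processus de Dirichlet. S\'em. Prob. XXI, {\it Lect. Notes in Math.} 1247,
191--205, Springer (1987).
\item[{[5]}] BOULEAU N. -- D\'ecomposition de l'\'energie par niveau de
potentiel. {\it Lect. Notes in Math.} 1096, 149--172, Springer (1984). English
translation: Energy decomposition by potential level, arXiv:2608.14069.
\item[{[6]}] BOULEAU N., HIRSCH F. -- Formes de Dirichlet g\'en\'erales et
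densit\'e des variables al\'eatoires r\'eelles sur l'espace de Wiener. {\it J.
Funct. Anal.} 69, 229--259 (1986).
\item[{[7]}] BRENA C., GIGLI N. -- About the general chain rule for functions of
bounded variation. arXiv:2307.06008.
\item[{[8]}] DE PHILIPPIS G., RINDLER F. -- On the structure of $\mathcal A$-free
measures and applications. {\it Ann. of Math.} 184, 1017--1039 (2016).
\item[{[9]}] DONALDSON S.K. -- Moment maps and diffeomorphisms. {\it Asian J.
Math.} 3, 1--15 (1999).
\item[{[10]}] ERIKSSON-BIQUE S., MURUGAN M. -- On the energy image density
conjecture of Bouleau and Hirsch. arXiv:2510.13659.
\item[{[11]}] F\"OLLMER H., PROTTER P., SHIRYAEV A.N. -- Quadratic covariation
and an extension of It\^o's formula. {\it Bernoulli} 1, 149--169 (1995).
\item[{[12]}] FUKUSHIMA M., OSHIMA Y., TAKEDA M. -- {\it Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed. De Gruyter (2011).
\item[{[13]}] GILBARG D., TRUDINGER N.S. -- {\it Elliptic Partial Differential
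Equations of Second Order}, 2nd ed. Springer (1983).
\item[{[14]}] KRYLOV N.V. -- {\it Controlled Diffusion Processes}. Springer
(1980).
\item[{[15]}] LOWTHER G. -- Nondifferentiable functions of one-dimensional
semimartingales. {\it Ann. Probab.} 38, 76--101 (2010).
\item[{[16]}] LYONS T.J., ZHENG W. -- A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. {\it Ast\'erisque} 157--158,
249--271 (1988).
\item[{[17]}] NAOR A., PERES Y., SCHRAMM O., SHEFFIELD S. -- Markov chains in
smooth Banach spaces and Gromov-hyperbolic metric spaces. {\it Duke Math. J.}
134, 165--197 (2006).
\item[{[18]}] PROTTER P. -- {\it Stochastic Integration and Differential
Equations}, 2nd ed. Springer (2004).
\item[{[19]}] WALSH A. -- Extended It\^o calculus for symmetric Markov processes.
{\it Bernoulli} 18, 1150--1171 (2012).
\end{list}

\end{document}
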